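\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A short proof of Ford's theorem on large shifted prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ford's estimates for the number of integers $n\le x$ that have a divisor $p-1$ with $p>y$ prime, in the whole range $x\ge 2y\ge 4$.
\end{abstract}

\maketitle

\section{Introduction}

Write $N(x,y)$ for the number of positive integers $n\le x$ such that $p-1$ divides $n$ for at least one prime $p>y$. We assume throughout that $x\ge 2y\ge 4$. Erd\H os and Wagstaff \cite{EW} showed that $N(x,y)/x$ decays at least as fast as a small power of $1/\log y$. McNew, Pollack and Pomerance \cite{MPP} identified the correct exponent,
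\[
\delta=1-\frac{1+\log\log 2}{\log 2},
\]
and found that the behavior changes as $y$ approaches $x$. Ford \cite{F2} then obtained the order of magnitude in every range. His theorem uses parameters $\alpha$ and $\theta$ given by
\[
\log(x/y)=(\log x)^\alpha,\qquad \alpha=\frac1{\log 4}+\frac{\theta}{\sqrt{\log_2 x}},
\]
where $\log_2 x=\log\log x$.

\begin{thmA}[Ford \cite{F2}]
(i) Fix $c>0$. If $3\le y\le x^{1-c}$, then
\[
N(x,y)\asymp_c \frac{x}{(\log y)^\delta(\log_2 y)^{1/2}}.
\]

(ii) If $\alpha\ge 1/\log 4$ and $y\ge x^{1/2}$, then
\[
N(x,y)\asymp \frac{x}{\max(1,\theta)(\log x)^{\delta+\alpha-1-(\log\alpha)/\log 2}}.
\]

(iii) If $\alpha\le 1/\log 4$ and $x\ge 10$, then
\[
N(x,y)\asymp \frac{x\log(x/y)}{\log x},
\]
and the ratio of the two sides tends to $1$ when $x/y\to\infty$ and $\theta\to-\infty$.
\end{thmA}

We give a new proof of Theorem A, in which the three orders of magnitude come from a single formula. For $\lambda,T>0$ put
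\[
F(\lambda,T)=\sum_{k\ge0}f_k,\qquad f_k=e^{-\lambda}\frac{\lambda^k}{k!}\min\Big(1,\frac{2^k}{T}\Big).
\]

\begin{thm}\label{main}
Suppose that $z=\min(y,x/y)$ exceeds a sufficiently large absolute constant.

(i) We have $N(x,y)\asymp xF(\log_2 z,\log y)$.

(ii) If $\theta\le 0$, then
\[
N(x,y)=\frac{x\log z}{\log x}\Big(1+O\Big(4^\theta+\frac1{\log z}\Big)\Big).
\]
\end{thm}

\textbf{Remarks.} Theorem A follows from Theorem \ref{main} by a calculation with Stirling's formula, given in Section \ref{sec:anatomy}. Apart from Mertens' estimates and the prime number theorem, we quote only the fundamental lemma of the sieve, the Brun--Titchmarsh inequality and the Bombieri--Vinogradov theorem.

The proof in \cite{F2} writes $n=(p-1)m$ and counts the prime factors of $p-1$ and of $m$ separately. It therefore needs the local laws of Selberg and Hal\'asz, and Timofeev's upper and lower bounds for shifted primes \cite{T}. (See \cite{F3} and \cite{Fan} for later treatments of the upper bounds.) It also uses a theorem of Chan, Choi and Tsang \cite{CCT} to average a singular series, and takes the upper bound in Theorem A (i) from \cite{MPP}. We need none of these. We fix the part $s$ of $n$ made of small primes, and sieve the cofactor. For the lower bound we are free to choose $s$, and a random choice takes care of its size and of the singular series together.

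The use of first and second moments comes from \cite{MPP} and \cite{F2}. Reduction to a logarithmic sum over smooth parts is a main step in \cite{F1}. The choice of $s$ in our upper bound goes back to Erd\H os \cite{E} and Shiu \cite{S}, and Lemma \ref{rankin} adapts a form of Rankin's method used by Nair and Tenenbaum \cite{NT} and by Henriot \cite{H}.

\medskip
\textbf{Notation.}
The letters $p,q,\ell$ denote primes, $\tau(n)$ counts the divisors of $n$, $\omega(n)$ counts its distinct prime factors, and $\phi$ is Euler's function. We write $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$. An integer is \emph{$v$-smooth} if all its prime factors are $<v$, and \emph{$v$-rough} if all are $\ge v$. For $s>1$ and $\Delta\ne0$ we put
\[
u(s)=\frac{\log s}{\log P^+(s)},\qquad u(1)=1,\qquad
\kappa_s(\Delta)=\prod_{q\mid\Delta,\ q\nmid s}\Big(1+\frac1q\Big).
\]
Implied constants are absolute unless a subscript indicates otherwise.

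\section{The heuristic behind the proof}

This section is only motivation. Suppose that $y\ge\sqrt x$, and write $n=sh$ with $s$ being $z$-smooth and $h$ being $z$-rough. If $n=(p-1)m\le x$ with $p>y$, then $m$ is at most about $z$, so it divides $s$. Thus $n$ is counted when one of the $\tau(s)$ numbers $dh+1$, with $d\mid s$, is prime. For fixed $s$, each of them is prime with probability about $1/\log y$. If these events are roughly independent in pairs, their union has probability about $\min(1,\tau(s)/\log y)$. Now $\tau(s)$ is usually close to $2^{\omega(s)}$, and $\omega(s)$ is close to a Poisson variable with mean $\log_2 z$. This leads to $F(\log_2 z,\log y)$.

Two things can go wrong. The factor $s$ may be too large to leave room for sieving $h$. Also, the events attached to $d$ and $d'$ are correlated when $d-d'$ has many small prime factors. Lemmas \ref{rankin} and \ref{good} deal with these two points.

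\section{Tools concerning Poisson sums and smooth numbers}\label{sec:anatomy}

Let $Q(t)=t\log t-t+1$. The first lemma is a standard estimate for Poisson tails.

\begin{lem}\label{poisson}
(i) Changing $\lambda$ and $\log T$ by bounded amounts changes $F(\lambda,T)$ by a bounded factor.

(ii) Let $\lambda\ge10$ and $T=4^{\gamma\lambda}\ge e^\lambda$. Then
\[
F(\lambda,T)\asymp\sum_{k\le2\lambda}f_k\asymp
\begin{cases}
e^{-\lambda Q(2\gamma)}/\max\big(1,(1-\gamma)\sqrt\lambda\big)&(\gamma\le1),\\
e^\lambda/T&(\gamma\ge1).
\end{cases}
\]
\end{lem}

\begin{proof}
The dependence on $T$ in (i) is clear. With $m_k=\min(1,2^k/T)$ we have
\[
\frac{\partial F}{\partial\lambda}=\sum_{k\ge0}e^{-\lambda}\frac{\lambda^k}{k!}(m_{k+1}-m_k)\in[0,F],
\]
which gives the dependence on $\lambda$.

For (ii), first let $\gamma\le1$, and put $K=\lfloor2\gamma\lambda\rfloor\in[\lambda,2\lambda]$. By Stirling's formula, $f_K\asymp e^{-\lambda}\lambda^K/K!\asymp e^{-\lambda Q(2\gamma)}/\sqrt\lambda$. For $k\ge K$ we have $\lambda/(k+1)\le\log 2$, so $\sum_{k>K}f_k\ll f_K$. For $0\le j\le K$, the ratio
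\[
\frac{f_{K-j}}{f_K}=\Big(\frac K{2\lambda}\Big)^j\prod_{0\le i<j}\Big(1-\frac iK\Big)
\]
is at most $\gamma^je^{-j(j-1)/(2K)}$, and it is $\gg\gamma^j$ when $j\le\sqrt\lambda$. Its sum over $j$ is therefore $\asymp\min(\sqrt\lambda,1/(1-\gamma))$, as required.

If $\gamma\ge1$, then $Tf_k$ is independent of $T$ for $k\le2\lambda$. So the case $\gamma=1$ gives $\sum_{k\le2\lambda}f_k\asymp e^\lambda/T$. Finally, $F(\lambda,T)\le e^\lambda/T$ because $m_k\le 2^k/T$.
\end{proof}

\begin{proof}[Deduction of Theorem A from Theorem \ref{main}]
Suppose first that $z$ is large. Since $Q(1/\log2)=\delta$, the case $\gamma=1/\log4$ of Lemma \ref{poisson} gives
\begin{equation}\label{diag}
F(\log_2y,\log y)\asymp(\log y)^{-\delta}(\log_2y)^{-1/2}.
\end{equation}
This proves (i), where $y^c\le z\le y$. In (ii) and (iii) we have $y\ge\sqrt x$, so we may take $\lambda=\log_2z=\alpha\log_2x$ and $T=\log x$. Then $\gamma=1/(\alpha\log4)$, and
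\[
\alpha Q(2\gamma)=\delta+\alpha-1-\frac{\log\alpha}{\log2},\qquad
(1-\gamma)\sqrt\lambda=\frac{\theta}{\sqrt\alpha},\qquad
\frac{e^\lambda}T=\frac{\log(x/y)}{\log x}.
\]
The stated orders of magnitude follow. The asymptotic formula follows from Theorem \ref{main} (ii).

Now suppose that $z$ is bounded. Bertrand's postulate gives $N(x,y)\ge\lfloor x/(2y)\rfloor$, which settles every case with $y$ bounded. This covers (i), where $y\le z^{1/c}$, and (ii), where $x$ is bounded. There remains (iii) with $x/y$ bounded. Here $\pi(x)-\pi(x/2)\le N(x,y)\le(2x/y)\pi(x+1)$, so $N(x,y)\asymp x/\log x$.
\end{proof}

The next lemma shows that $u(s)$ is bounded on average. The weight $G$ need not be multiplicative.

\begin{lem}\label{rankin}
Let $G\ge0$ satisfy $G(ab)\le G(a)\tau(b)/\phi(b)$ for all positive integers $a,b$. Then, for $v\ge2$,
\[
\sum_{P^+(s)<v}G(s)e^{u(s)/2}\ll\sum_{P^+(s)<v}G(s).
\]
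\end{lem}

\begin{proof}
It suffices to compare the terms with $P^+(s)=p$, for each prime $p$. Put $\xi=1/(2\log p)$, and define the multiplicative function $\psi$ by $n^\xi=\sum_{b\mid n}\psi(b)$. For $q\le p$,
\[
0\le\psi(q^j)=q^{j\xi}(1-q^{-\xi})\le e^{j/2}\xi\log q.
\]
We have $e^{u(s)/2}=\sqrt e\,(s/p)^\xi=\sqrt e\sum_{b\mid s/p}\psi(b)$. If $b\mid s/p$, then $a=s/b$ still has $P^+(a)=p$. Hence
\[
\sum_{P^+(s)=p}G(s)e^{u(s)/2}\le\sqrt e\sum_{P^+(a)=p}G(a)\sum_{P^+(b)\le p}\frac{\psi(b)\tau(b)}{\phi(b)}.
\]
As $\sqrt e<2$, the last sum is $\prod_{q\le p}\big(1+O(\xi(\log q)/q)\big)\ll1$.
\end{proof}

Since $\tau(ab)\le\tau(a)\tau(b)$ and $\phi(ab)\ge\phi(a)\phi(b)$, the lemma applies to $G(s)=\tau(s)/\phi(s)$ and to $G(s)=\min(1,\tau(s)/T)/\phi(s)$.

\section{Tools from the sieve and the distribution of primes}

We use the fundamental lemma in the following weak form; see \cite[Chapter 6]{FI} or \cite[Chapter 6]{IK}.

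\begin{lem}\label{fund}
There is an absolute constant $B\ge1$ with the following property. Let $v\ge2$, let $\mathcal P$ be a set of primes less than $v$, and let $\mathcal A_q$ $(q\in\mathcal P)$ be subsets of a finite set $\mathcal A$. For each squarefree $b\ge1$ composed of primes from $\mathcal P$, write
\[
\#\{a\in\mathcal A: a\in\mathcal A_q\text{ for all }q\mid b\}=X\prod_{q\mid b}g(q)+R_b,
\]
where $X\ge0$ and $0\le g(q)\le\min(3/q,2/3)$. Then the number $S$ of elements of $\mathcal A$ lying in no $\mathcal A_q$ satisfies
\[
|S-XV|\le\tfrac12XV+\sum_{b\le v^B}|R_b|,\qquad V=\prod_{q\in\mathcal P}(1-g(q)).
\]
\end{lem}

\begin{lem}\label{sieve}
Let $2\le v\le H$, and let $\mathcal H$ be the set of $v$-rough integers in $[1,H]$.

(i) We have $\#\mathcal H\ll H/\log v$. If $v$ is large and $H\ge v^{2B}$, then also $\#\mathcal H\gg H/\log v$.

(ii) If $d\mid s$, then
\[
\#\{h\in\mathcal H:dh+1\text{ prime}\}\ll\frac s{\phi(s)}\cdot\frac H{\log v\log H}.
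\]

(iii) If $d$ and $d'$ are distinct divisors of $s$, then
\[
\#\{h\in\mathcal H:dh+1,\ d'h+1\text{ both prime}\}\ll\Big(\frac s{\phi(s)}\Big)^2\frac{\kappa_s(d-d')H}{\log v\log^2H}.
\]
\end{lem}

\begin{proof}
The lower bound in (i) is Lemma \ref{fund} with $g(q)=1/q$ and $|R_b|\le1$.

For the upper bounds we may assume that $H$ is large. Let $w=H^{1/(3B)}$. For each prime $3<q<w$, remove the class $0\bmod q$ if $q<v$, and remove the roots modulo $q$ of the $j$ linear forms that are required to be prime ($j=0,1,2$). Every $h>w$ that we wish to count survives. The number of classes removed is $\rho(q)=1_{q<v}+j$, with two exceptions. Up to $j$ classes are lost if $q\mid s$, and one class is lost if $j=2$, $q\mid d-d'$ and $q\nmid s$. Lemma \ref{fund}, with $g(q)=\rho(q)/q$ and $|R_b|\le b$, bounds the count by
\[
\ll H\exp\Big(-\sum_{3<q<w}\frac{\rho(q)}q\Big)+H^{2/3}.
\]
Mertens' estimate completes the proof, since $\log\min(v,w)\asymp\log v$.
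\end{proof}

Let $\Pi(t,b)$ count the primes $p\equiv1\pmod b$ with $t/2<p-1\le t$, and put $E(t,b)=\Pi(t,b)-\Pi(t,1)/\phi(b)$.

\begin{lem}\label{primes}
Uniformly for $t\ge3$ and all residue classes $a\bmod b$,
\begin{equation}\label{BT}
\sum_{\substack{\ell\le t\\ \ell\equiv a\ (\mathrm{mod}\ b)}}\frac1\ell\ll1+\frac{\log_2t}{\phi(b)}.
\end{equation}
Also, for $t\ge3$,
\begin{equation}\label{BV}
\sum_{b\le t^{1/3}}\tau(b)|E(t,b)|\ll\frac t{\log^3t}.
\end{equation}
\end{lem}

\begin{proof}
At most two terms of \eqref{BT} have $\ell\le2b$. For the others, use partial summation and the Brun--Titchmarsh inequality $\pi(w;b,a)\ll w/(\phi(b)\log(w/b))$, valid for $w\ge2b$ \cite[Chapter 6]{IK}.

The Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK} gives $\sum_{b\le t^{1/3}}|E(t,b)|\ll t/\log^{10}t$. The trivial bound $E(t,b)\ll t/\phi(b)$ gives $\sum_{b\le t^{1/3}}\tau(b)^2|E(t,b)|\ll t\log^4t$. Cauchy's inequality now yields \eqref{BV}.
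\end{proof}

\section{Proof of Theorem \ref{main} (i): the upper bound}

Let $N^*(x,y)$ count the $n\le x$ having a divisor $p-1\le y^2$ with $p>y$. Any such divisor lies in $(y/2,yz]$, because $yz=\min(y^2,x)$. We first show that
\begin{equation}\label{Nstar}
N^*(x,y)\ll xF(\log_2z,\log y).
\end{equation}

Put $v=z^{1/4}$. Given $n$, multiply together its prime factors less than $v$, in nondecreasing order and with multiplicity, until the product exceeds $v$ or none is left. Call the product $s$, and write $n=sh$. Then $s$ is $v$-smooth and $s\le v^2\le\sqrt y$. Moreover $h$ is $v_s$-rough, where $v_s=v$ if $s\le v$, and $v_s=P^+(s)$ if $s>v$. In both cases
\begin{equation}\label{vs}
\frac1{\log v_s}\ll\frac{u(s)}{\log z}.
\end{equation}

Fix $s$. By Lemma \ref{sieve} (i), there are $O(x/(s\log v_s))$ possible $h$. For a second bound, note that $p-1\mid sh$ implies $p-1=da$ and $h=ab$, where $d\mid s$ and $a,b$ are $v_s$-rough. Given $d$, the possible $a$ are covered by $O(\log z)$ intervals $(A/2,A]$ with $A=2^jy/d$ and $\sqrt y\le A\le2x/s$. We count $a$ by Lemma \ref{sieve} (ii), and $b\le2x/(sA)$ by Lemma \ref{sieve} (i). The number of pairs $(a,b)$ is thus
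\[
\ll\sum_A\frac s{\phi(s)}\cdot\frac A{\log v_s\log y}\Big(1+\frac x{sA\log v_s}\Big)
\ll\frac{x\log z}{\phi(s)\log^2v_s\log y}.
\]
There are $\tau(s)$ choices of $d$. Taking the better of the two bounds, and using \eqref{vs} and Lemma \ref{rankin}, we get
\[
N^*(x,y)\ll\frac x{\log z}\sum_{P^+(s)<v}u(s)^2G(s)\ll\frac x{\log z}\sum_{P^+(s)<v}G(s),
\]
where $G(s)=\min(1,\tau(s)/\log y)/\phi(s)$.

If $\omega(s)=k$, then $\tau(s)\ge2^k$, so $G(s)\le\min(1,2^k/\log y)\,\tau(s)/(2^k\phi(s))$. By the multinomial theorem,
\[
\sum_{\substack{P^+(s)<v\\ \omega(s)=k}}\frac{\tau(s)}{2^k\phi(s)}\le\frac{\lambda^k}{k!},\qquad
\lambda=\sum_{q<v}\sum_{j\ge1}\frac{j+1}{2\phi(q^j)}=\log_2z+O(1).
\]
Hence $\sum_sG(s)\le e^\lambda F(\lambda,\log y)$, and \eqref{Nstar} follows from Lemma \ref{poisson} (i).

If $y\ge\sqrt x$, then $N(x,y)=N^*(x,y)$ and we are done. Otherwise put $y_j=y^{2^j}$ for $j\ge0$. By \eqref{Nstar} and \eqref{diag},
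\[
N(x,y)\le N^*(x,\sqrt x)+\sum_{y_j<\sqrt x}N^*(x,y_j)\ll xF(\log_2y,\log y)\sum_{j\ge0}2^{-j\delta},
\]
which is the required bound. \qed

\section{Proof of Theorem \ref{main} (ii): the asymptotic formula}

Here $z=x/y$ and $\log z\le(\log x)^{3/4}$. Since $\theta\ge-\sqrt{\log_2x}$, we have $(\log z)/\log x\ll4^\theta$. Let $r(n)$ count the primes $p>y$ with $p-1\mid n$. By Mertens' estimate,
\[
\sum_{n\le x}r(n)=x\log\Big(\frac{\log x}{\log y}\Big)+O\Big(\frac x{\log x}\Big)
=\frac{x\log z}{\log x}\Big(1+O\Big(4^\theta+\frac1{\log z}\Big)\Big).
\]
This sum exceeds $N(x,y)$ by $\sum_{n\le x}D(n)$, where
\[
D(n)=\max(r(n)-1,0)\le\min\Big(r(n),\binom{r(n)}2\Big).
\]

Put $v=2z$, and write $n=sh$ with $s$ being $v$-smooth and $h$ being $v$-rough. If $n=(p-1)m\le x$ and $p>y$, then $m<v$, so $m\mid s$. Therefore $r(n)\le\#\{d\mid s:dh+1\text{ prime}\}$.

If $s>\sqrt x$, then $u(s)\ge(\log x)/(2\log v)$. By Lemma \ref{rankin}, these $s$ contribute to $\sum D(n)$ at most
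\[
x\sum_{\substack{P^+(s)<v\\ s>\sqrt x}}\frac{\tau(s)}{\phi(s)}\ll x\exp\Big(-\frac{\log x}{4\log v}\Big)\log^2v\ll\frac x{\log x}.
\]
If $s\le\sqrt x$, we apply Lemma \ref{sieve} (ii) and (iii), noting that $s/\phi(s)$ and $\kappa_s(d-d')$ are both $O(\log_2x)$. With $T=(\log x)/(\log_2x)^2$, this gives
\[
\sum_hD(sh)\ll\frac x{\log v\log x}\cdot\frac{\tau(s)}{\phi(s)}\min\Big(1,\frac{\tau(s)}T\Big).
\]
The minimum is at most $(\tau(s)/T)^\varepsilon$, where $\varepsilon=(\log_2x)^{-1/2}$. An Euler product shows that $\sum_{P^+(s)<v}\tau(s)^{1+\varepsilon}/\phi(s)\ll(\log v)^{2^{1+\varepsilon}}$, and $2^{1+\varepsilon}=2+\varepsilon\log4+O(\varepsilon^2)$. So the total contribution of $s\le\sqrt x$ is
\[
\ll\frac{x\log z}{\log x}\Big(\frac{(\log z)^{\log4}}{T}\Big)^{\varepsilon}
\ll\frac{x\log z}{\log x}(\log x)^{\varepsilon(\alpha\log4-1)}=4^\theta\,\frac{x\log z}{\log x}.
\]
This proves part (ii). \qed

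\section{Proof of Theorem \ref{main} (i): the lower bound}

We first select the smooth parts. Given $v$ and a constant $C$, call $s$ \emph{good} if it is even, squarefree and $v$-smooth, and satisfies
\[
s\le v^{30},\qquad\frac s{\phi(s)}\le C,\qquad\sum_{d\ne d'}\kappa_s(d-d')\le C\tau(s)^2,
\]
where $d$ and $d'$ run over the even divisors of $s$.

\begin{lem}\label{good}
Let $C$ be a sufficiently large absolute constant, let $v$ be large, and put $\lambda=\sum_{2<\ell<v}1/\ell$. Then, for every integer $0\le k\le2\lambda$,
\[
\sum_{\substack{s\ \mathrm{good}\\ \omega(s)=k+1}}\frac1s\ge\frac{\lambda^k}{10\,k!}.
\]
\end{lem}

\begin{proof}
Choose odd primes $\ell_1,\dots,\ell_k<v$ independently, each taking the value $\ell$ with probability $1/(\lambda\ell)$. Put $s=2\ell_1\cdots\ell_k$. A given good $s$ with $\omega(s)=k+1$ occurs with probability $2\,k!/(\lambda^ks)$. So it is enough to show that $s$ is good with probability at least $1/5$.

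Two of the $\ell_i$ coincide with probability at most
\[
\binom k2\frac1{\lambda^2}\sum_{\ell>2}\frac1{\ell^2}\le2\Big(\frac{\pi^2}8-1\Big)<\frac12.
\]
Since $k\le2\lambda$, we also have
\[
\EE\log s\le\log2+2\sum_{\ell<v}\frac{\log\ell}\ell\le3\log v,\qquad
\EE\log\frac s{\phi(s)}\le\log2+\sum_\ell\frac2{\ell(\ell-1)}\ll1.
\]
Let $\mathcal D$ be the event that $s$ is squarefree and $s\le v^{30}$. By Markov's inequality, $\mathcal D$ has probability at least $2/5$, and $s/\phi(s)>C$ has probability at most $1/10$.

On $\mathcal D$, the even divisors of $s$ are the numbers $d_I=2\prod_{i\in I}\ell_i$ with $I\subseteq\{1,\dots,k\}$. We claim that
\begin{equation}\label{kappa}
\EE\big(1_{\mathcal D}\,\kappa_s(d_I-d_J)\big)\ll1\qquad(I\ne J).
\end{equation}
Summing over $I,J$ and applying Markov's inequality, we then find that the last condition on good $s$ removes probability at most $1/10$ from $\mathcal D$. This will prove the lemma.

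On $\mathcal D$ we have $0<|d_I-d_J|\le v^{30}$, so $d_I-d_J$ has $O(\log v)$ prime factors. Those exceeding $\log v$ contribute a bounded factor to $\kappa_s$. Hence, with $W=\prod_{q\le\log v}q$, the left side of \eqref{kappa} is
\[
\ll\sum_{b\mid W}\frac1b\,\mathbb P\big(b\mid d_I-d_J,\ (b,s)=1\big).
\]
Take an index $i$ lying in exactly one of $I$ and $J$, and condition on all $\ell_j$ with $j\ne i$. The event above then confines $\ell_i$ to at most one class modulo $b$. By \eqref{BT}, its probability is $O(1/\lambda+1/\phi(b))$. The sum is therefore
\[
\ll\frac1\lambda\prod_{q\le\log v}\Big(1+\frac1q\Big)+\sum_{b\ge1}\frac1{b\phi(b)}\ll\frac{\log_2v}\lambda+1\ll1.\qedhere
\]
\end{proof}

\subsection*{The case $y\ge\sqrt x$}
Take $v=z^{1/(60+2B)}$, so that every good $s$ satisfies $sv^B\le\sqrt z\le x^{1/4}$. Consider the integers $n=sh$, where $s$ is good, $h$ is $v$-rough and $x/(2s)<h\le x/s$. These integers are distinct, and $h>y$. So $n$ is counted by $N(x,y)$ whenever
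\[
r_s(h)=\#\{d\mid s:\ d\text{ even},\ dh+1\text{ prime}\}
\]
is positive.

Fix a good $s$ and a factorization $s=dm$ with $d$ even. Apply Lemma \ref{fund} to the set $\mathcal A$ of all $h\in(x/(2s),x/s]$ with $dh+1$ prime, removing the multiples of each prime $q<v$. The number of multiples of $b$ in $\mathcal A$ is $\Pi(x/m,db)$. We may therefore take
\[
X=\frac{\Pi(x/m,1)}{\phi(d)}\gg\frac x{s\log x},\qquad g(q)=\frac{\phi(d)}{\phi(dq)},\qquad R_b=E(x/m,db).
\]
As $d$ is even, $g(q)\le\min(1/2,1/(q-1))$, and so $V\gg1/\log v$. Put
\[
U_s=\frac x{s\log v},\qquad\nu_s=\frac{\tau(s)}{\log x},\qquad
\mathcal R_s=\sum_{dm=s}\ \sum_{b\le v^B}|E(x/m,db)|.
\]
Summing over the $\tau(s)/2$ choices of $d$ gives the first of the inequalities
\begin{equation}\label{moments}
\sum_hr_s(h)\ge c_1U_s\nu_s-\mathcal R_s,\qquad\sum_h\binom{r_s(h)}2\le c_2U_s\nu_s^2,
\end{equation}
in which $c_1,c_2>0$ are absolute. The second follows from Lemma \ref{sieve} (iii), since $s$ is good.

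For an integer $r\ge0$ and $0<\eta\le1$, Bonferroni's inequality gives
\[
1_{r>0}\ge1-(1-\eta)^r\ge\eta r-\eta^2\binom r2.
\]
Take $\eta=\min(1,c_1/(2c_2\nu_s))$. Then \eqref{moments} yields, for an absolute $c_3>0$,
\[
\#\{h:r_s(h)>0\}\ge\tfrac12c_1\eta U_s\nu_s-\mathcal R_s\ge c_3U_s\min(1,\nu_s)-\mathcal R_s.
\]

Now sum over good $s$. The number $\lambda$ of Lemma \ref{good} satisfies $\lambda=\log_2z+O(1)$ and $e^\lambda\le\log x$. By Lemmas \ref{good} and \ref{poisson}, the main terms total
\[
\gg\frac x{\log v}\sum_{k\le2\lambda}\frac{\lambda^k}{k!}\min\Big(1,\frac{2^k}{\log x}\Big)\asymp xF(\lambda,\log x)\asymp xF(\log_2z,\log y).
\]
In the error terms, $m\le x^{1/4}$ and $db\le x^{1/4}\le(x/m)^{1/3}$. Thus \eqref{BV} gives
\[
\sum_s\mathcal R_s\le\sum_{m\le x^{1/4}}\ \sum_{b\le(x/m)^{1/3}}\tau(b)|E(x/m,b)|\ll\frac x{\log^2x}.
\]
This is negligible, because $F(\lambda,\log x)\ge1/\log x$. The lower bound follows for $y\ge\sqrt x$.

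\subsection*{The case $y<\sqrt x$}
Here $z=y$. Put $F_0=F(\log_2y,\log y)$. If $x\le y^{4B+2}$, then the previous case and Lemma \ref{poisson} (i) give $N(x,y)\ge N(x,\sqrt x)\gg xF_0$.

If $x>y^{4B+2}$, we attach a rough cofactor, as in \cite{F2}. Let $\mathcal N$ be the set of $n<y^2$ having a divisor $p-1$ with $p>y$. The previous case gives $N(t,y)\gg tF_0$ for $y^{3/2}\le t\le y^2$. Hence
\[
\sum_{n\in\mathcal N}\frac1n\ge\int_{y^{3/2}}^{y^2}\frac{N(t,y)}{t^2}\,dt\gg F_0\log y.
\]
The products $nh\le x$, where $n\in\mathcal N$ and $h$ is $y^2$-rough, are distinct and are all counted by $N(x,y)$. By Lemma \ref{sieve} (i),
\[
N(x,y)\gg\sum_{n\in\mathcal N}\frac x{n\log y}\gg xF_0.
\]
This completes the proof of Theorem \ref{main}, and hence of Theorem A. \qed

\begin{thebibliography}{99}

\bibitem{CCT} T. H. Chan, S. K. K. Choi and K. M. Tsang, \emph{An extension to the Brun--Titchmarsh theorem}, Q. J. Math. \textbf{62} (2011), 307--322.

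\bibitem{E} P. Erd\H os, \emph{On the sum $\sum_{k=1}^x d(f(k))$}, J. London Math. Soc. \textbf{27} (1952), 7--15.

\bibitem{EW} P. Erd\H os and S. S. Wagstaff, Jr., \emph{The fractional parts of the Bernoulli numbers}, Illinois J. Math. \textbf{24} (1980), 104--112.

\bibitem{Fan} K. (S.) Fan, \emph{The Hardy--Ramanujan inequality for sifted sets and its applications}, arXiv:2508.06005.

\bibitem{F1} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem{F2} K. Ford, \emph{Integers divisible by a large shifted prime}, Acta Arith. \textbf{178} (2017), 163--180; arXiv:1604.00281.

\bibitem{F3} K. Ford, \emph{A Hardy--Ramanujan-type inequality for shifted primes and sifted sets}, Lith. Math. J. \textbf{61} (2021), 323--329; correction, ibid. \textbf{62} (2022), 133.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc. Colloq. Publ. 57, 2010.

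\bibitem{H} K. Henriot, \emph{Nair--Tenenbaum bounds uniform with respect to the discriminant}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 405--424.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{MPP} N. McNew, P. Pollack and C. Pomerance, \emph{Numbers divisible by a large shifted prime and large torsion subgroups of CM elliptic curves}, Int. Math. Res. Not. IMRN 2017, no. 18, 5525--5553.

\bibitem{NT} M. Nair and G. Tenenbaum, \emph{Short sums of certain arithmetic functions}, Acta Math. \textbf{180} (1998), 119--144.

\bibitem{S} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{T} N. M. Timofeev, \emph{The Hardy--Ramanujan and Hal\'asz inequalities for shifted primes}, Math. Notes \textbf{57} (1995), 522--535.

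\end{thebibliography}

\end{document}
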